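\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ev}{\mathsf{ev}}
\DeclareMathOperator{\Aut}{Aut}

\title[Polynomiality of curve counts in $\PP^1\times\PP^1$]{Polynomiality of rational curve counts in $\PP^1\times\PP^1$: a short proof by varying slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corey, Markwig and Ranganathan proved two polynomiality theorems for counts of rational curves in $\PP^1\times\PP^1$ with prescribed tangency to the toric boundary, one using lattice paths and the other using subfloor diagrams. We deduce both from one short argument that enumerates no curves. The contact orders are allowed to vary through real values, and a maximum principle shows that no vertex of a tropical curve can escape to infinity. The argument places no restriction on the contact orders and gives piecewise polynomiality in all four tangency profiles at once.

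\noindent\textbf{MSC 2020 Classification}: 14T90 (primary), 14N10 (secondary).

\noindent\textbf{Keywords}: tropical curves, piecewise polynomiality, resonance arrangement.
\end{abstract}

\maketitle

\section{Introduction}

Double Hurwitz numbers count covers of $\PP^1$ with given ramification profiles over $0$ and $\infty$. Goulden, Jackson and Vakil showed that they depend piecewise polynomially on the parts of the two profiles~\cite{GJV05}. The polynomial changes only at a \emph{resonance}, where some parts of one profile have the same sum as some parts of the other~\cite{CJM10,SSV08}. If one profile has a single part, there are no nontrivial resonances, and one polynomial suffices. We show that rational curves in $\PP^1\times\PP^1$ behave in the same way.

\subsection{Context: tangency along four divisors}
Let $N(\mu,\nu)$ be the number of rational curves in $\PP^1\times\PP^1$ through the appropriate number of general points, with contact orders $\mu=(\mu_1,\mu_2)$ along the two boundary sections and $\nu=(\nu_1,\nu_2)$ along the two boundary fibers. Ardila and Brugall\'e proved that it is piecewise polynomial in $\nu$ when all parts of $\mu$ equal $1$~\cite{AB17}. Corey, Markwig and Ranganathan asked what happens for other $\mu$. Their two main theorems are as follows.
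\begin{enumerate}[(i)]
\item The count $N((c),(1^c),(x_1,\dots,x_k),(d))$ agrees with a polynomial in the $x_i$ whenever the $2^k$ subset sums of the $x_i$ are distinct~\cite[Theorem~3.3.4]{CMR}.
\item For fixed $\mu_1=(2,\dots,2,1,\dots,1)$ and $\mu_2=(1,\dots,1)$, the count $N(\mu,\nu)$ is piecewise polynomial in $\nu$~\cite[Theorem~4.3.1]{CMR}.
\end{enumerate}
For (i), they classify the lattice paths that contribute to Mikhalkin's algorithm, prove that his recursion can be run in any order, and analyze the multiplicity of each path. For (ii), they introduce subfloor diagrams and prove that these compute the tropical count.

\subsection{Results and method}
Theorem~\ref{thm-main} says that, up to the usual symmetry factor, $N(\mu,\nu)$ is piecewise polynomial in $\mu$ and $\nu$ jointly, and that the only walls are the resonances of $\mu$ and of $\nu$. Statements (i) and (ii) are immediate consequences, and both come with weaker hypotheses. In (i) only the $x_i$ themselves need to be distinct (Corollary~\ref{cor-one}), and in (ii) any $\mu$ is allowed (Corollary~\ref{cor-two}).

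The tropical count is a sum over trees, and each tree that occurs contributes the absolute value of a polynomial in $(\mu,\nu)$. The proofs in~\cite{CMR} put the points in a special position in order to find out which trees occur. We avoid that question. We hold a general configuration of points fixed and perturb $(\mu,\nu)$ through real values. A tree can then appear or disappear only if one of its edges becomes infinitely long, and Lemma~\ref{lem-bound} shows that this requires a new resonance. So the count is locally polynomial between the walls, and hence polynomial there.

The proof uses nothing from~\cite{CMR}. Its only outside inputs are the two standard theorems that make $N(\mu,\nu)$ a well-defined tropical count, recalled as Theorem~\ref{thm-input}. They concern one value of $(\mu,\nu)$ at a time, and they are also the starting point of~\cite{CMR}.

\subsection{Related work and sources of ideas}
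Tropical enumeration of curves in toric varieties is due to Mikhalkin and to Nishinou--Siebert~\cite{Mi05,NS06}. We use the description by linear evaluation maps given by Gathmann and Markwig~\cite{GM08}. Lemma~\ref{lem-rigid} is well known from that setting, and we reprove it because our slopes are real. Deducing polynomiality from a sum over graphs with polynomial weights is familiar from double Hurwitz numbers~\cite{GJV05,CJM10}. Plane tropical curves with real slopes were studied and counted by Lanzat and Polyak~\cite{LP}. Lemma~\ref{lem-bound} is a relative of the observation, basic to floor decompositions, that a curve through points in a strip has its vertices in that strip; see~\cite[\S5]{BM08} and the variant in~\cite[\S4.2]{CMR}. What we add is the use of such a bound, uniformly in the slopes, to compare counts with different contact orders.

Hahn and Reda have extended the Ardila--Brugall\'e theorem to $h$-transverse polygons~\cite{HR}. Both results hold in every genus, but they allow tangency along only two opposite divisors, so they do not contain (i) or (ii). Like (i) and (ii), our theorem concerns genus $0$.

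\subsection{Outline}
In \S\ref{sec-counts} we set up the count. In \S\ref{subsec-statement} we state the theorem and deduce (i) and (ii). The proof occupies \S\S\ref{subsec-rigid}--\ref{subsec-final}, and \S\ref{subsec-examples} contains examples and remarks.

\section{Logarithmic and tropical counts in $\PP^1\times\PP^1$}\label{sec-counts}

\subsection{The invariants and their parameter space}
Let $\mu_1,\mu_2,\nu_1,\nu_2$ be nonempty tuples of positive integers whose sums satisfy $|\mu_1|=|\mu_2|$ and $|\nu_1|=|\nu_2|$. Their lengths are fixed throughout, and we put
\[
n=\ell(\mu_1)+\ell(\mu_2)+\ell(\nu_1)+\ell(\nu_2)-1.
\]
We write $N(\mu,\nu)$ for the genus $0$ logarithmic Gromov--Witten invariant of $\PP^1\times\PP^1$ with these contact orders and $n$ point insertions. The contact points are unlabeled. Labeling them multiplies the invariant by the order of $\Aut(\mu,\nu)$, the group that permutes equal parts within each of the four tuples.

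Let $W$ be the cone of all $w=(\mu,\nu)$ as above, but with positive \emph{real} parts. To $w\in W$ we attach the signed vectors
\[
\mathbf a=(-\nu_1,\nu_2),\qquad \mathbf b=(-\mu_1,\mu_2),
\]
each of sum zero. The \emph{subset sums} of $w$ are the numbers $a_I=\sum_{i\in I}a_i$ and $b_J=\sum_{j\in J}b_j$.

\begin{definition}
A \emph{resonance cell} is a nonempty subset of $W$ obtained by prescribing, for every subset sum, whether it is positive, negative or zero.
\end{definition}

The resonance cells form a finite partition of $W$. Each is a convex open subset of a linear subspace defined over $\mathbb Q$.

\subsection{Tropical curves with real slopes}
We record a marked point as a $2$-valent vertex rather than as a contracted end.

\begin{definition}
A \emph{type} is a tree $T$ with $n+1$ unbounded edges, called \emph{ends}, and $n$ numbered $2$-valent vertices, called \emph{marked}. All other vertices are $3$-valent. The ends are labeled by the indices of $\mathbf a$ and $\mathbf b$.
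\end{definition}

There are finitely many types, and they do not depend on $w$. Each has $n-1$ trivalent vertices and $2n-2$ bounded edges.

Given $w\in W$, assign to the ends the outward directions $(a_i,0)$ and $(0,b_j)$. The \emph{balancing condition} requires the outward directions at each vertex to sum to zero. It forces an oriented edge to have direction $(a_I,b_J)$, where $I$ and $J$ label the ends lying ahead of it. At each trivalent vertex $V$ choose two edges, once and for all, and call their outward directions $u_V$ and $u'_V$. Then
\[
M_T(w)=\prod_V\det(u_V,u'_V)
\]
is a polynomial, homogeneous of degree $n-1$ in $\mu$ and of degree $n-1$ in $\nu$. Its absolute value is Mikhalkin's multiplicity.

A \emph{curve} of type $T$ and degree $w$ is specified by the position in $\RR^2$ of the first marked vertex and a length $l_e>0$ for every bounded edge $e$. Crossing $e$ changes the position by $l_e$ times the direction of $e$. The positions of the marked vertices are therefore given by a linear map
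\[
\ev_{T,w}\colon\RR^2\times\RR^{2n-2}\longrightarrow(\RR^2)^n,
\]
a square matrix that depends continuously on $w$.

\begin{definition}
A configuration $p=(p_1,\dots,p_n)$ of distinct points in $\RR^2$ is \emph{general for $w$} if, whenever $\ev_{T,w}(z)=p$ for some type $T$ and vector $z$, the map $\ev_{T,w}$ is invertible and no length coordinate of $z$ is zero.
\end{definition}

For each $w$, this condition excludes finitely many proper linear subspaces of $(\RR^2)^n$. For $p$ general, let $\cT(w,p)$ be the set of types of curves of degree $w$ through $p$, and put
\[
F(w,p)=\sum_{T\in\cT(w,p)}|M_T(w)|.
\]

\begin{theorem}[Invariance and correspondence]\label{thm-input}
For integral $w=(\mu,\nu)\in W$, the number $F(w,p)$ is independent of the general configuration $p$, and it equals $|\Aut(\mu,\nu)|\cdot N(\mu,\nu)$.
\end{theorem}

Independence of $p$ is \cite[Theorem~4.8]{GM07}; see also \cite[Theorem~5.1]{GKM09} for labeled ends. For the correspondence, see~\cite{MR20,R17}. Forgetting the labels of the ends identifies $F(w,p)/|\Aut(\mu,\nu)|$ with the number called $N^{\mathrm{trop}}(\mu,\nu)$ in~\cite{CMR}.

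Multiplying $w$ by $t>0$ and dividing all lengths by $t$ moves no vertex, so $F(tw,p)=t^{2n-2}F(w,p)$. Hence $F(w,p)$ is independent of $p$ for every \emph{rational} $w\in W$, and we denote it by $F(w)$.

\section{Polynomial structure}

\subsection{The theorem and its consequences}\label{subsec-statement}

\begin{theorem}\label{thm-main}
For every resonance cell $C$ there is a polynomial $P_C$, homogeneous of degree $n-1$ in $\mu$ and of degree $n-1$ in $\nu$, such that
\[
|\Aut(\mu,\nu)|\cdot N(\mu,\nu)=P_C(\mu,\nu)
\]
at all integral points of $C$.
\end{theorem}

\begin{corollary}\label{cor-one}
Fix $c$ and $k$. There is a polynomial in $x_1,\dots,x_k$ that equals
\[
N((c),(1^c),(x_1,\dots,x_k),(d)),\qquad d=x_1+\dots+x_k,
\]
whenever the $x_i$ are distinct positive integers.
\end{corollary}

\begin{proof}
The vector $\mathbf b$ is fixed, and $\mathbf a=(-x_1,\dots,-x_k,d)$. A nonempty proper subset of the entries of $\mathbf a$ has positive sum if it contains the last entry, and negative sum otherwise. So all these points lie in one resonance cell. When the $x_i$ are distinct, $|\Aut(\mu,\nu)|=c!$.
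\end{proof}

\begin{corollary}\label{cor-two}
For any fixed $\mu$, the function $\nu\mapsto N(\mu,\nu)$ is piecewise polynomial. It is polynomial on every relatively open face, of any dimension, of the arrangement of hyperplanes $a_I=0$ and $\nu_{ij}=\nu_{ik}$.
\end{corollary}

\begin{proof}
On such a face, $(\mu,\nu)$ stays in one resonance cell and $|\Aut(\mu,\nu)|$ is constant.
\end{proof}

We prove Theorem~\ref{thm-main} in three steps. We record what invertibility of $\ev_{T,w}$ says about $T$, use this to bound the edge lengths, and then let $w$ move.

\subsection{Types with invertible evaluation map}\label{subsec-rigid}
Cutting a type at its $n$ marked vertices leaves $n+1$ connected \emph{pieces}.

\begin{lemma}\label{lem-rigid}
Suppose that $\ev_{T,w}$ is invertible. Then:
\begin{enumerate}
\item every edge has nonzero direction;
\item the directions at each trivalent vertex span $\RR^2$, that is, $M_T(w)\neq0$;
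\item each piece contains exactly one end.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Ends have nonzero direction, and a bounded edge of direction zero would give a zero column in $\ev_{T,w}$.

(2) If the three directions at a vertex were parallel, we could slide that vertex along their common line while keeping all other vertices in place. This contradicts injectivity.

(3) There are as many pieces as ends, so it suffices to show that each piece has an end. A piece without one is a trivalent tree whose $k\geq2$ leaves are marked vertices, and it has $2k-3$ edges. The $2k$ coordinates of these leaves are linear functions of only $2k-1$ numbers, namely the lengths of these edges and the two coordinates of one leaf. This contradicts surjectivity.
\end{proof}

\subsection{Bounding the edge lengths}\label{subsec-bound}
We use the maximum norm on $\RR^2$. Let $\delta(w)$ and $K(w)$ be the smallest and the largest absolute value of a nonzero subset sum of $w$. The same subset sums vanish at all points of a resonance cell, so $\delta$ and $K$ are \emph{continuous and positive on each cell}.

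\begin{lemma}\label{lem-bound}
Let $p$ be general for $w$, and let $R$ be the diameter of $\{p_1,\dots,p_n\}$. In a curve of degree $w$ through $p$, every bounded edge has length at most
\[
\frac{R}{\delta}\Bigl(1+\frac{2K}{\delta}\Bigr),\qquad\text{where }\delta=\delta(w),\ K=K(w).
\]
\end{lemma}

\begin{proof}
Since $p$ is general, Lemma~\ref{lem-rigid} applies. Let $V$ be a trivalent vertex. Its piece has a single end, which is horizontal or vertical. By symmetry, assume that it is vertical.

The edges at $V$ are not all vertical, so by balancing one of them leads strictly to the right. Walk along it. Whenever we arrive at a trivalent vertex, balancing provides a further edge leading strictly to the right, and we continue along that edge. The walk never revisits a vertex, and it cannot take the end of the piece, which is vertical. So it reaches a marked vertex $A$. Walking to the left from $V$, we likewise reach a marked vertex $B$.

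Along the path from $B$ through $V$ to $A$, the horizontal coordinate grows by at least $\delta$ per unit length, and by at most $R$ in total. So the path has length at most $R/\delta$. All directions have norm at most $K$, so $V$ is placed within $KR/\delta$ of one of the points $p_i$.

It follows that any two vertices are placed within $R+2KR/\delta$ of each other. The direction of a bounded edge is nonzero, hence of norm at least $\delta$, and the bound follows.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm-main}: varying the slopes}\label{subsec-final}

\begin{proposition}\label{prop-local}
Let $w_0$ lie in a resonance cell $C$, and let $p$ be general for $w_0$. Then $\cT(w,p)=\cT(w_0,p)$ for all $w\in C$ sufficiently close to $w_0$ for which $p$ is general.
\end{proposition}

\begin{proof}
There are finitely many types, so we may consider one type $T$ at a time. If $T\in\cT(w_0,p)$, then $\ev_{T,w_0}$ is invertible. Thus $\ev_{T,w}^{-1}(p)$ is defined and continuous for $w$ near $w_0$, and its length coordinates remain positive. So $T\in\cT(w,p)$.

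Conversely, suppose that $T\in\cT(w_k,p)$ for a sequence $w_k\to w_0$ in $C$, with $p$ general for each $w_k$. Since $\delta(w_k)\to\delta(w_0)>0$ and $K(w_k)\to K(w_0)$, Lemma~\ref{lem-bound} shows that the vectors $\ev_{T,w_k}^{-1}(p)$ are bounded. A subsequence converges to a vector $z$ with $\ev_{T,w_0}(z)=p$ and nonnegative length coordinates. None of these is zero, because $p$ is general for $w_0$. So $T\in\cT(w_0,p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $w_0$ be any point of $C$, rational or not. Countably many proper subspaces cannot cover $(\RR^2)^n$, so some $p$ is general for $w_0$ and for all rational points of $C$. For $T\in\cT(w_0,p)$ we have $M_T(w_0)\neq0$ by Lemma~\ref{lem-rigid}, so $M_T$ has a constant sign $\varepsilon_T$ near $w_0$. By Proposition~\ref{prop-local}, there is an open neighborhood $U_{w_0}$ of $w_0$ in $C$ at whose rational points $F$ agrees with the polynomial
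\[
P_{w_0}=\sum_{T\in\cT(w_0,p)}\varepsilon_T M_T .
\]

Let $L$ be the linear span of $C$. If $w_1\in U_{w_0}$, then $P_{w_0}$ and $P_{w_1}$ agree at the rational points of $U_{w_0}\cap U_{w_1}$. This is a nonempty open subset of the rational subspace $L$, so they agree on all of $L$. The map $w_0\mapsto P_{w_0}|_L$ is therefore locally constant on $C$, and it is constant because $C$ is convex. Take $P_C$ to be any one of the $P_{w_0}$. It has the stated degrees and equals $F$ at every rational point of $C$. Theorem~\ref{thm-input} finishes the proof.
\end{proof}

\subsection{Examples and remarks}\label{subsec-examples}
The following two examples use computations from~\cite{CMR} to show that neither the symmetry factor nor the walls can be omitted from Theorem~\ref{thm-main}.

\begin{example}
For $x_1\neq x_2$ and $d=x_1+x_2$, one has $N((2),(1,1),(x_1,x_2),(d))=10d^2x_1x_2$ by~\cite[Example~4.4.1]{CMR}. The points with $x_1=x_2$ lie in the same resonance cell, but their symmetry group is twice as large. Hence $N((2),(1,1),(x,x),(2x))=20x^4$, which is half the value of that polynomial.
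\end{example}

\begin{example}
Let $d=x_1+x_2=y_1+y_2$, with $x_1\neq x_2$ and $y_1\neq y_2$. The contributions listed in~\cite[Example~4.4.2]{CMR} add up to
\[
N((2),(1,1),(x_1,x_2),(y_1,y_2))=4x_1x_2y_1y_2\bigl(8d+5|x_1-y_1|+5|x_1-y_2|\bigr).
\]
This has degree $n-1=5$, and the polynomial changes at both resonances $x_1=y_1$ and $x_1=y_2$.
\end{example}

\begin{remark}[Other toric surfaces]
The proof used the directions of the ends only to find, for each piece, a linear function that is constant along its end. Suppose instead that the ends have arbitrary nonzero directions $v_1,\dots,v_{n+1}$ that sum to zero and span $\RR^2$, and put $v_I=\sum_{i\in I}v_i$. On the piece containing the $j$-th end, the function $\det(\,\cdot\,,v_j)$ can replace the horizontal coordinate in Lemma~\ref{lem-bound}. The same proof then shows that the tropical count with labeled ends is polynomial on any connected set of such tuples that is open in a rational linear subspace and on which each $\det(v_I,v_j)$ vanishes either everywhere or nowhere. This includes the open chambers of Rust's slope decomposition. Polynomiality on those chambers is posed as a question, for Gromov--Witten invariants in general, in~\cite{Rust}.
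\end{remark}

\end{document}
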